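\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\vE}{\mathcal E}
\newcommand{\vH}{\mathcal H}
\newcommand{\vJ}{\mathcal J}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[The critical radius on the torus]{The critical radius for small scale equidistribution on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
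We determine the exact radius above which almost all members of every orthonormal basis of Laplace eigenfunctions on $\T^d$ have equidistributed $L^2$ mass in balls. It is the reciprocal of the mean spacing of the lattice points on the corresponding sphere. In dimension two it is $(\log\lambda)^{\log 2+o(1)}$ times the Planck scale, and the transition has a Gaussian profile.

We also find the radius above which all eigenfunctions in a typical eigenspace on $\T^2$ equidistribute, and the limit law of the discrepancy at that radius. The critical power of the logarithm is $\frac12\log 3$, which answers a question of Granville and Wigman. For $d\ge3$ we obtain the exact radius in individual eigenspaces, using the absence of Landau--Siegel zeros when $d=3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equidistribution on shrinking balls}
On a compact manifold with ergodic geodesic flow, the quantum ergodicity theorem shows that the $L^2$ mass of almost every member of an orthonormal basis (ONB) of Laplace eigenfunctions spreads out uniformly. Marklof and Rudnick \cite{MR} proved that flat tori have this property too. Berry's semiclassical eigenfunction hypothesis \cite{Berry} suggests much more: an eigenfunction with eigenvalue $\lambda$ should have uniform mass on balls of radius $r$ as soon as $r$ is large compared with the Planck scale $\lambda^{-1/2}$. The purpose of this paper is to find the exact radius at which this prediction breaks down on $\T^d=\R^d/2\pi\Z^d$.

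The $\lambda$-eigenspace $\vH_\lambda$ is spanned by the functions $e_\mu(x)=e^{i\langle\mu,x\rangle}$ with $\mu$ in
\[
\vE_\lambda=\{\mu\in\Z^d:|\mu|^2=\lambda\},\qquad N_\lambda=\#\vE_\lambda .
\]
We ignore $\lambda=0$, normalize eigenfunctions so that $|\psi|^2$ has mean one, and view them as periodic functions on $\R^d$. The \emph{discrepancy} of $\psi$ above the radius $r$ is
\[
D(\psi,r)=\sup_{y\in\R^d}\ \sup_{\rho\ge r}\left|\frac1{\vol B(y,\rho)}\int_{B(y,\rho)}|\psi(x)|^2\,dx-1\right|.
\]
Given an ONB $\{\psi_n\}$ of eigenfunctions with eigenvalues $\lambda_n$, the density of a set of indices is the limit, as $x\to\infty$, of its proportion among the $n$ with $\lambda_n\le x$.

\subsection{The critical radius on the flat torus}
Hezari and Rivi\`ere \cite{HR} obtained equidistribution on balls that shrink like a small power of $\lambda$. Lester and Rudnick \cite[Theorem 1.1]{LR} then showed that every ONB has a density one subsequence with $D(\psi_n,r_n)\to0$ for
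\[
r_n>\lambda_n^{-\frac1{2(d-1)}+o(1)},
\]
and they included an argument of Bourgain showing that for $d\ge 3$ the exponent cannot be improved. For $d=2$ their proof, with its parameters optimized, requires $r\sqrt\lambda/\log\lambda\to\infty$.

Our main result is a necessary and sufficient condition in every dimension. Define
\[
r_c(\lambda)=\frac{N_\lambda^{1/(d-1)}}{\sqrt\lambda},
\]
so that $1/r_c(\lambda)$ has the order of the mean spacing of $\vE_\lambda$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let a radius $r(\lambda)>0$ be given for each eigenvalue. The following are equivalent.
\begin{enumerate}
\item Every ONB of eigenfunctions has a density one subsequence along which $D(\psi_n,r(\lambda_n))\to0$.
\item The same holds for every ONB of real-valued eigenfunctions.
\item $r(\lambda_n)/r_c(\lambda_n)\to\infty$ along a density one subsequence.
\end{enumerate}
For $d\ge3$ one may replace $r_c(\lambda)$ by $\lambda^{-\frac1{2(d-1)}}$ in {\rm(iii)}.
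\end{theorem}

For $d\ge3$ the sufficiency of (iii) is implicit in the lattice point estimate of \cite{LR}. The essential case is $d=2$, where the theorem takes the following explicit form. Here $\Phi$ is the standard normal distribution function.

\begin{corollary}\label{cor:gauss}
Let $d=2$, $t\in\R$ and, for $\lambda\ge3$,
\[
r(\lambda)=\lambda^{-1/2}\,2^{\log\log\lambda+t\sqrt{\log\log\lambda}} .
\]
Every ONB has a subsequence of density $\Phi(t)$ along which $D(\psi_n,r(\lambda_n))\to0$. There is a real-valued ONB, independent of $t$, that has no such subsequence of larger upper density.
\end{corollary}

Thus at the radius $(\log\lambda)^A/\sqrt\lambda$, the proportion of eigenfunctions that equidistribute in the worst basis is $1$, $\frac12$ or $0$, according as $A$ is larger than, equal to, or smaller than $\log2=0.693\ldots$

\subsection{All eigenfunctions of a typical eigenspace}
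For $d=2$ one can ask for more, namely that
\[
D^*(\lambda,r)=\sup\{D(\psi,r):\psi\in\vH_\lambda\text{ normalized}\}
\]
be small for most $\lambda$. (Splitting $\psi$ into real and imaginary parts shows that real eigenfunctions give the same supremum.) Granville and Wigman \cite[\S\S2--3]{GW} counted eigenvalues without multiplicity and took $r=(\log\lambda)^A/\sqrt\lambda$. They proved that $D^*(\lambda,r)\to0$ for almost all $\lambda$ if $A>1+\frac13\log2=1.231\ldots$, and that this fails if $A<\frac12\log2=0.346\ldots$. They asked for the critical exponent, and gave a heuristic argument that it is at least $\frac12\log3$.

We solve this problem for both ways of counting. Let $\PP_x$ be the probability measure on the eigenvalues $\lambda\le x$ with weights proportional to $N_\lambda$, and let $\PP_x^\circ$ be the uniform one. Put
\[
M_\lambda=\prod_{p\equiv1\bmod4}(2\ord_p\lambda+1),\qquad
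\delta_\lambda=\min_{\mu\ne\nu\in\vE_\lambda}|\mu-\nu|,\qquad
K(t)=\sup_{u\ge t}\left|\frac{2J_1(u)}u\right|,
\]
where $J_1$ is the Bessel function.

\begin{theorem}\label{thm:all}
Let $d=2$, and let $\xi_0$ be an exponential random variable of mean one. As $x\to\infty$, under either $\PP_x$ or $\PP_x^\circ$:
\begin{enumerate}
\item $M_\lambda\delta_\lambda/\sqrt\lambda$ converges in distribution to $\frac\pi2\xi_0$;
\item for fixed $s>0$, $D^*(\lambda,sM_\lambda/\sqrt\lambda)$ converges in distribution to $K(\frac\pi2s\xi_0)$;
\item $D^*(\lambda,r(\lambda))\to0$ in probability if and only if $r(\lambda)\sqrt\lambda/M_\lambda\to\infty$ in probability.
\end{enumerate}
In particular the critical exponent is $\frac12\log3=0.549\ldots$ when eigenvalues are counted without multiplicity, and $\log3$ when they are counted with multiplicity.
\end{theorem}

\subsection{Localizing on one eigenspace}
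Let $d\ge3$. Call $\lambda$ \emph{admissible} if $d\ge5$, or $d=4$ and $\lambda$ is odd, or $d=3$ and $\lambda\not\equiv0,4,7\bmod8$. In each admissible eigenspace, almost all members of any ONB equidistribute for $r>\lambda^{-\frac1{2(d-1)}+o(1)}$. This was proved in \cite[Theorem 1.2]{LR} for $d=3,4$ and by Sardari \cite{Sardari} for $d\ge5$. We remove the loss. For $d=3$ we need the absence of Landau--Siegel zeros:
\begin{itemize}
\item[(Z)] There is $c_0>0$ such that $L(s,\chi)\neq0$ for real $s>1-c_0/\log q$, for every real non-principal character $\chi$ modulo $q$.
\end{itemize}
Statement (Z) is contained in the recent zero-free half-plane theorem \cite{OpenAI}; see also \cite{Guo}. Since these are preprints, we keep the dependence explicit. It is used nowhere else in the paper.

\begin{theorem}\label{thm:loc}
Let $d\ge3$, and assume {\rm(Z)} if $d=3$. Let $\lambda\to\infty$ through any sequence of admissible eigenvalues, and let $r(\lambda)>0$. The following are equivalent.
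\begin{enumerate}
\item For every choice of ONBs of the spaces $\vH_\lambda$, there are subsets of size $(1+o(1))N_\lambda$ on which $D(\psi,r(\lambda))\to0$ uniformly.
\item $r(\lambda)/r_c(\lambda)\to\infty$.
\end{enumerate}
\end{theorem}

Here $r_c$ cannot always be replaced by a power of $\lambda$. For $d=4$, for instance, $r_c(\lambda)=2\lambda^{-1/6}(\sigma(\lambda)/\lambda)^{1/3}$, and the last factor is unbounded.

\subsection{About the proofs}
Section~\ref{sec:pairs} reduces the theorems to counting close pairs in $\vE_\lambda$. It follows the argument of \cite{LR} in one direction and Bourgain's pairing construction \cite[\S4]{LR} in the other. For $d=2$ the mean number of close pairs is dominated by rare circles, and this causes the losses in \cite{LR} and \cite{GW}. In Section~\ref{sec:circle} we avoid them by conditioning on the approximate sizes of the large prime factors of $\lambda$. The angles of the corresponding Gaussian primes are then independent and very nearly uniform.

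The model of independent angles underlies the heuristic in \cite[\S3]{GW}. It also underlies the theorem of Kurlberg and Lester \cite{KL} that nearest neighbour spacings on typical circles are Poissonian. The pair estimate in Section~\ref{sec:main} is of the same kind as their results, while Section~\ref{sec:gap} works at the much finer scale $1/M_\lambda$. The constant $\log3$ is familiar from the problem of close divisors, solved by Maier and Tenenbaum \cite{MT}; see \cite{MS} for an analogue for Gaussian integers.

Section~\ref{sec:loc} bounds the number of close pairs on an individual sphere, up to a constant factor. For $d=3$ and squarefree $\lambda$ that bound is due to Bourgain, Rudnick and Sarnak \cite[Theorem 1.3]{BRS}, whose approach we follow in that dimension.

\subsection{Notation}
Implied constants may depend on $d$ and on parameters declared fixed, and $\epsilon>0$ is arbitrarily small. The letter $p$ denotes a prime, and $\|t\|$ is the distance from $t$ to $\Z$. The functions $\tau$, $\sigma$, $\omega$, $\Omega$ have their usual arithmetic meaning. We use $\PP_x$ in every dimension, with expectation $\EE_x$. By a diagonal argument, $a_n\to0$ along a density one subsequence if and only if $\{n:|a_n|>\epsilon\}$ has density zero for every $\epsilon>0$.

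\section{Discrepancy and close pairs}\label{sec:pairs}

Let
\[
P(\lambda,Y)=\#\{(\mu,\nu)\in\vE_\lambda^2:0<|\mu-\nu|\le Y\}.
\]
Let $\vJ(t)$ be the mean of $e^{itx_1}$ over the unit ball of $\R^d$, and put $K(t)=\sup_{u\ge t}|\vJ(u)|$. For $d=2$ this agrees with the earlier definition. The function $K$ is continuous, non-increasing and strictly positive, and $K(t)\ll t^{-(d+1)/2}$. We have
\begin{equation}\label{eq:ball}
\frac1{\vol B(y,\rho)}\int_{B(y,\rho)}e_\zeta(x)\,dx=e_\zeta(y)\vJ(\rho|\zeta|).
\end{equation}

\subsection{Above the critical radius}

\begin{lemma}\label{lem:upper}
For every ONB $\{\psi_n\}$ of $\vH_\lambda$ and all $r,Y>0$,
\[
\frac1{N_\lambda}\sum_n\min(1,D(\psi_n,r))\ll\frac1{rY}+\frac{P(\lambda,Y)}{N_\lambda}.
\]
\end{lemma}

\begin{proof}
We may assume $rY\ge1$. Fix an even Schwartz function $\phi\ge0$ of integral one whose Fourier transform is supported in the unit ball, and put $\phi_Y(x)=Y^d\phi(Yx)$. For a normalized $\psi=\sum c(\mu)e_\mu$ and $F=|\psi|^2$ we have
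\[
|F*\phi_Y-1|\le E(\psi):=\sum_{0<|\mu-\nu|\le Y}|c(\mu)c(\nu)|.
\]
Let $B$ be a ball of radius $\rho\ge r$, and let $g(x)=(1+Y\operatorname{dist}(x,\partial B))^{-d-1}$. Then $|\mathbf 1_B-\mathbf 1_B*\phi_Y|\ll g$ and $\int g\ll\vol(B)/(\rho Y)$. Also $g\ll g*\phi_Y$, because $g(x-u/Y)\ge(1+|u|)^{-d-1}g(x)$. Hence
\[
\left|\int_BF-\int_BF*\phi_Y\right|\ll\int Fg\ll\int(F*\phi_Y)g\ll(1+E(\psi))\frac{\vol B}{\rho Y},
\]
and so $D(\psi,r)\ll E(\psi)+1/(rY)$. The matrix of coefficients $c_n(\mu)$ of the basis is unitary, so $\sum_n|c_n(\mu)c_n(\nu)|\le1$. Therefore $\sum_nE(\psi_n)\le P(\lambda,Y)$.
\end{proof}

\subsection{Below the critical radius}

\begin{lemma}\label{lem:lower}
Each $\vH_\lambda$ has a real-valued ONB such that, for all $s,A>0$, all but $O(1+N_\lambda A^{1-d})$ of its members satisfy
\[
D(\psi,s\,r_c(\lambda))\ge\tfrac12K(sA).
\]
\end{lemma}

\begin{proof}
Starting from $\vE_\lambda$, repeat the following step as long as possible. Among the remaining points choose $\mu\ne\pm\nu$ with $|\mu-\nu|$ minimal, remove $\pm\mu,\pm\nu$, and put into the basis the four functions
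\[
\cos\langle\mu,x\rangle\pm\cos\langle\nu,x\rangle,\qquad\sin\langle\mu,x\rangle\pm\sin\langle\nu,x\rangle .
\]
If a pair $\pm\mu$ is left at the end, add $\sqrt2\cos\langle\mu,x\rangle$ and $\sqrt2\sin\langle\mu,x\rangle$.

With $\zeta=\mu-\nu$, each of the four functions satisfies
\[
\psi^2=(1\pm\cos\langle\mu+\nu,x\rangle)(1\pm\cos\langle\zeta,x\rangle).
\]
The vectors $\zeta$ and $\mu+\nu$ are nonzero and orthogonal, so $\psi^2$ has Fourier coefficient $\pm\frac12$ at $\zeta$. By \eqref{eq:ball}, the mean of $\psi^2-1$ over $B(y,\rho)$, as a function of $y$, has Fourier coefficient $\pm\frac12\vJ(\rho|\zeta|)$ at $\zeta$. Thus $D(\psi,r)\ge\frac12K(r|\zeta|)$.

Take $Y=A/r_c(\lambda)$. After all steps with $|\mu-\nu|\le Y$, any two remaining points are antipodal or more than $Y$ apart. Comparing areas shows that $O(1+(\sqrt\lambda/Y)^{d-1})=O(1+N_\lambda A^{1-d})$ points remain.
\end{proof}

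\begin{remark}
The failure of equidistribution already occurs on balls of radius between $r$ and $2r$. Indeed $\vJ(0)=1$ and the zeros of $\vJ$ are isolated, so $\max_{1\le v\le2}|\vJ(vt)|$ is bounded below for bounded $t\geq0$.
\end{remark}

\subsection{The worst eigenfunction in dimension two}

\begin{lemma}\label{lem:schur}
For $d=2$ and all $r>0$,
\[
K(r\delta_\lambda)\le D^*(\lambda,r)\le\max_{\mu\in\vE_\lambda}\sum_{\nu\in\vE_\lambda\setminus\{\mu\}}K(r|\mu-\nu|).
\]
\end{lemma}

\begin{proof}
For the lower bound take $\psi=(e_\mu+e_\nu)/\sqrt2$ with $|\mu-\nu|=\delta_\lambda$, and apply \eqref{eq:ball} with $y=0$. For the upper bound, \eqref{eq:ball} gives $D(\psi,r)\le\sum_{\mu\ne\nu}|c(\mu)c(\nu)|K(r|\mu-\nu|)$. Now use $2|c(\mu)c(\nu)|\le|c(\mu)|^2+|c(\nu)|^2$.
\end{proof}

\section{Lattice points on a typical circle}\label{sec:circle}

In this section $d=2$ and $\ell=\log\log x$. We treat both measures at once. Put $\kappa=1$ and $w(\lambda)=N_\lambda/4$ for $\PP_x$, and put $\kappa=\frac12$ and $w(\lambda)=1$ for $\PP_x^\circ$. We write $\PP$ for either measure.

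\subsection{Arithmetic background}
Call $p$ \emph{split} if $p\equiv1\bmod4$. Then $p=\pi_p\bar\pi_p$ in $\Z[i]$, where $\arg\pi_p=\frac\pi4t_p$ with $0<t_p<1$. The theorem of Kubilius (\cite{Kub}; see also \cite[Chapter 5]{IK}) states that, for some $c>0$ and uniformly for $0\le t\le1$,
\begin{equation}\label{eq:kub}
\#\{p\le y\text{ split}:t_p\le t\}=\tfrac t2\operatorname{li}(y)+O\big(ye^{-c\sqrt{\log y}}\big).
\end{equation}

Let $\lambda^+=\prod p^{a_p}$ be the part of $\lambda$ composed of split primes. Then $N_\lambda=4\tau(\lambda^+)$ and $M_\lambda=\tau((\lambda^+)^2)$. The orbits of the four units on $\vE_\lambda\subset\Z[i]$ are indexed by the vectors $(j_p)$ with $0\le j_p\le a_p$. The orbit with index $(j_p)$ is that of a fixed Gaussian integer times $\prod\pi_p^{j_p}\bar\pi_p^{a_p-j_p}$. So the least angle between points of the orbits $j$ and $j'$ is
\begin{equation}\label{eq:angle}
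\frac\pi2\Big\|\sum_p(j_p-j'_p)t_p\Big\|.
\end{equation}

For real $t$, the Dirichlet series of $w(\lambda)e^{it\omega(\lambda^+)}$ is $(\zeta(s)L(s,\chi_{-4}))^{\kappa e^{it}}$ times an Euler product that converges absolutely for $\operatorname{Re}s>\frac12$. The Selberg--Delange theorem \cite[Chapter II.5]{Ten} therefore gives, uniformly in $t$,
\[
\sum_{\lambda\le x}w(\lambda)e^{it\omega(\lambda^+)}=x(\log x)^{\kappa e^{it}-1}\big(C(t)+O(1/\log x)\big),
\]
with $C$ continuous and $C(0)>0$. In particular
\begin{equation}\label{eq:W}
W(x):=\sum_{\lambda\le x}w(\lambda)\sim C(0)\,x(\log x)^{\kappa-1}.
\end{equation}
Replacing $t$ by $t/\sqrt{\kappa\ell}$ and applying L\'evy's continuity theorem, we also see that
\begin{equation}\label{eq:clt}
\frac{\omega(\lambda^+)-\kappa\ell}{\sqrt{\kappa\ell}}\quad\text{is asymptotically standard normal under }\PP.
\end{equation}
If $n\le x$ is composed of split primes and $n\lambda'$ is an eigenvalue, then so is $\lambda'$, and $w(n\lambda')\le\tau(n)w(\lambda')$. Hence
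\begin{equation}\label{eq:div}
\PP(n\mid\lambda)\le\frac{\tau(n)W(x/n)}{W(x)}\ll\frac{\tau(n)}n\left(\frac{\log x}{\log(2x/n)}\right)^{1/2}.
\end{equation}

\subsection{Good classes}
Put $z=\exp(\ell^3)$, and divide $(z,\infty)$ into consecutive \emph{boxes} of the form $(y,y(1+1/\log x)]$. Given an eigenvalue $b$ with no split prime factor above $z$, and distinct boxes $I_1,\dots,I_k$, define the \emph{class}
\[
\mathcal C=\{bp_1\cdots p_k:\ p_i\in I_i\text{ split}\}.
\]
Different classes are disjoint. Write $m=b^+$. The weight $w(\lambda)$ is constant on $\mathcal C$, and so are
\[
N=N_\lambda=4\tau(m)2^k,\qquad M=M_\lambda=\tau(m^2)3^k .
\]
For an integer vector $\xi=(\xi_p)_{p\mid m}$ put $\beta(\xi)=\sum\xi_pt_p$. We call a nonempty class $\mathcal C$ \emph{good} if
\begin{itemize}
\item[(a)] $\mathcal C\subset[1,x]$;
\item[(b)] $0.4\ell\le k\le2\ell$ and $\Omega(m)\le(\log\ell)^2$;
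\item[(c)] $\|\beta(\xi)\|>e^{-\ell/4}$ whenever $\xi\ne0$ and $|\xi_p|\le2\ord_pm$ for all $p$.
\end{itemize}
By (b), in a good class and for large $x$,
\begin{equation}\label{eq:sizes}
e^{0.27\ell}\le N/4\le M\le e^{3\ell}.
\end{equation}

\begin{lemma}\label{lem:good}
The union of the good classes has probability $1-o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, the probability that $pp'\mid\lambda$ for split primes $p,p'$ in the same box, possibly equal, is
\[
\ll\sqrt{\log x}\sum_{z<p\le x}\frac1p\Big(\frac1{\log x}+\frac1z\Big)=o(1).
\]
So almost every $\lambda$ lies in a class. Let $m$ be the part of $\lambda^+$ composed of primes up to $z$. By \eqref{eq:div} the mean of $\Omega(m)$ is $O(\log\log z)=O(\log\ell)$, the prime powers above $\sqrt x$ contributing $O(zx^{-1/3})$. Together with \eqref{eq:clt} this gives (b) with probability $1-o(1)$. Given (b), condition (a) holds if $\lambda\le x(1+1/\log x)^{-2\ell}$, and this has probability $1-o(1)$ by \eqref{eq:W}.

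Suppose that (b) holds and (c) fails at $\xi$. Then $m\le Z:=\exp(\ell^4)$. Put $\theta=e^{-\ell/4}$ and
\[
\gamma=\prod_{\xi_p>0}\pi_p^{\xi_p}\prod_{\xi_p<0}\bar\pi_p^{\,|\xi_p|}.
\]
The argument of $\gamma^4$ is $\pi\beta(\xi)$, which is within $\pi\theta$ of $\pi\Z$. Since $\gamma$ and $\bar\gamma$ are coprime non-units, $\gamma^4$ is not real, and so $1\le|\operatorname{Im}\gamma^4|\le\pi\theta|\gamma|^4$. Write $\gamma=\gamma_1\gamma_2^2$ with $\gamma_1$ squarefree. Then $n=|\gamma_1\gamma_2|^2$ divides $m$, so $\tau(n)\le2^{(\log\ell)^2}$. One of $\gamma_1,\gamma_2$ has modulus $\gg\theta^{-1/12}$, and given the other one, its argument lies in $O(1)$ arcs of length $O(\theta)$.

A sector of angle $O(\theta)$ contains $O(\theta R^2+R)$ Gaussian integers with modulus between $R$ and $2R$, for $R\ge1$. Summing dyadically and using \eqref{eq:div}, we bound the probability in question by
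\[
\ll2^{(\log\ell)^2}\sum_{\gamma_1,\gamma_2}\frac1{|\gamma_1\gamma_2|^2}\ll2^{(\log\ell)^2}\big(\theta\log Z+\theta^{1/12}\big)\log Z=o(1).\qedhere
\]
\end{proof}

On a good class, $\log N_\lambda/\log2$ and $\log M_\lambda/\log3$ both equal $\omega(\lambda^+)+O((\log\ell)^2)$. Thus
\begin{equation}\label{eq:clt2}
\text{\eqref{eq:clt} holds with $\omega(\lambda^+)$ replaced by $\frac{\log N_\lambda}{\log2}$ or by $\frac{\log M_\lambda}{\log3}$.}
\end{equation}

\begin{lemma}\label{lem:couple}
Let $x$ be large, and condition on $\lambda=bp_1\cdots p_k$ lying in a given good class. Then $\lambda$ can be coupled with a uniform random point $U\in[0,1]^k$ so that
\[
\sum_{i\le k}|t_{p_i}-U_i|\le e^{-6\ell}/M .
\]
\end{lemma}

\begin{proof}
By (a) and the constancy of $w$, the $p_i$ are independent, and $p_i$ is uniform among the split primes of $I_i$. Let $F_i$ be the distribution function of $t_{p_i}$. The left endpoint $y$ of $I_i$ lies in $[z,x]$, so $\operatorname{li}$ increases by $\gg ye^{-2\ell}$ across $I_i$. The error in \eqref{eq:kub} is $O(ye^{-c\ell^{3/2}})$. Hence $|F_i(t)-t|\le e^{-10\ell}$ for all $t\in[0,1]$. Realize $t_{p_i}$, which determines $p_i$, as $\inf\{t:F_i(t)\ge U_i\}$. Then $|t_{p_i}-U_i|\le e^{-10\ell}$, and we conclude by (b) and \eqref{eq:sizes}.
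\end{proof}

In a good class, a difference $j-j'$ of orbit indices is a pair $(\xi,\eta)$ with $|\xi_p|\le\ord_pm$ and $\eta\in\{0,\pm1\}^k$, and every such pair occurs. By \eqref{eq:angle} and Lemma~\ref{lem:couple}, the corresponding angle is
\begin{equation}\label{eq:model}
\frac\pi2\|\beta(\xi)+\langle\eta,U\rangle\|+O(e^{-6\ell}/M).
\end{equation}
If $\eta=0$ and $\xi\neq 0$, then by (c) and \eqref{eq:sizes} this angle is much larger than $1/N$ and $1/M$. If $\eta_1,\dots,\eta_s$ are linearly independent, then the $\langle\eta_i,U\rangle$ are independent and uniform modulo one, because a surjective homomorphism of tori preserves Haar measure.

\section{The critical radius}\label{sec:main}

\subsection{Close pairs at the mean spacing}

\begin{proposition}\label{prop:pairs}
For $d\ge2$ and $0<u\le1$,
\[
\limsup_{x\to\infty}\ \EE_x\min\Big(1,\frac{P(\lambda,u/r_c(\lambda))}{N_\lambda}\Big)\ll u,
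\]
with an implied constant depending only on $d$.
\end{proposition}

\begin{proof}
Let $d=2$, and condition on a good class. Two points at distance at most $u/r_c=u\sqrt\lambda/N$ subtend an angle at most $\frac\pi2u/N$. They therefore lie in different orbits, whose difference $(\xi,\eta)$ has $\eta\ne0$. By \eqref{eq:model}, a given pair of orbits is this close with probability at most $4u/N$ for large $x$, and it then accounts for four pairs of points. There are at most $(N/4)^2$ ordered pairs of orbits, so the conditional mean of $P(\lambda,u/r_c)$ is at most $uN$. Now apply Lemma~\ref{lem:good}.

Let $d\ge3$. By \cite[Lemma 2.3]{LR}, for $0\ne\zeta\in\Z^d$ the number of $\mu$ with $|\mu|^2=|\mu+\zeta|^2\le x$ is $O(x^{(d-1)/2}/|\widehat\zeta|)$, where $\widehat\zeta$ is the primitive vector in the direction of $\zeta$. Writing $\zeta=j\widehat\zeta$ and summing, we get
\begin{equation}\label{eq:LR}
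\sum_{\lambda\le x}P(\lambda,Y)\ll x^{\frac{d-1}2}\sum_{j\ge1}(Y/j)^{d-1}\ll x^{\frac{d-1}2}Y^{d-1}.
\end{equation}
Since $\sum_{\lambda\le x}N_\lambda\asymp x^{d/2}$, we have trivially
\begin{equation}\label{eq:tail}
\PP_x(N_\lambda\le ux^{d/2-1})\ll u .
\end{equation}
For the other $\lambda\le x$ we have $(u/r_c(\lambda))^{d-1}\le u^{d-2}\sqrt x$. By \eqref{eq:LR} they contribute $O(u^{d-2})=O(u)$.
\end{proof}

\begin{proposition}\label{prop:dens}
Let $d\ge2$.
\begin{enumerate}
\item For every ONB and every $\epsilon>0$, the upper density of the set of $n$ with $D(\psi_n,sr_c(\lambda_n))>\epsilon$ tends to zero as $s\to\infty$.
\item For the ONB of Lemma~\ref{lem:lower} and every $s>0$, the upper density of the set of $n$ with $D(\psi_n,sr_c(\lambda_n))\le\epsilon$ tends to zero as $\epsilon\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:upper} with $Y=s^{-1/2}/r_c(\lambda)$, noting that its left side is at most one. By Proposition~\ref{prop:pairs}, the upper density in (i) is $O(s^{-1/2}/\min(1,\epsilon))$.

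For (ii), note that $\EE_x(1/N_\lambda)\to0$. This is trivial for $d\ge3$ and follows from \eqref{eq:W} for $d=2$. By Lemma~\ref{lem:lower} the upper density is $O(A^{1-d})$ once $\epsilon<\frac12K(sA)$, and $A$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The discrepancy is non-increasing in the radius. So if $D(\psi_n,r)>\epsilon$, then either $r<sr_c$ or $D(\psi_n,sr_c)>\epsilon$. Letting $s\to\infty$ in Proposition~\ref{prop:dens}(i) shows that (iii) implies (i). Clearly (i) implies (ii). If $r\le sr_c$, then either $D(\psi_n,r)>\epsilon$ or $D(\psi_n,sr_c)\le\epsilon$. Letting $\epsilon\to0$ in Proposition~\ref{prop:dens}(ii) shows that (ii) implies (iii).

For $d\ge3$, \eqref{eq:LR} with $Y=2\sqrt x$ gives $\EE_xN_\lambda\ll x^{d/2-1}$. Combine this with \eqref{eq:tail} and with $\PP_x(\lambda\le ux)\ll u$. We find that $N_\lambda/\lambda^{d/2-1}$ lies in $[1/A,A]$ outside a set whose upper density tends to zero as $A\to\infty$. This proves the last assertion. \qed

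\subsection{Proof of Corollary~\ref{cor:gauss}}
With probability $1-o(1)$ we have $\log\log\lambda=\ell+O(1)$. By \eqref{eq:clt2} with $\kappa=1$, the quantity $\log(r/r_c)/(\sqrt\ell\log2)$ is therefore asymptotically normal with mean $t$ and variance one. So $\mathcal N=\{n:r(\lambda_n)\ge r_c(\lambda_n)\}$ has density $\Phi(t)$, and for each $s$ the set where $1\le r/r_c\le s$ has density zero.

By Proposition~\ref{prop:dens}(i), for any ONB we have $D(\psi_n,r(\lambda_n))\to0$ along $\mathcal N$ after removing a set of density zero. For the basis of Lemma~\ref{lem:lower}, Proposition~\ref{prop:dens}(ii) with $s=1$ shows that any subsequence along which $D(\psi_n,r(\lambda_n))\to0$ lies in $\mathcal N$ up to a set of density zero. \qed

\section{The smallest gap on a circle}\label{sec:gap}

\subsection{A Poisson limit}

\begin{lemma}\label{lem:poisson}
Fix $u>0$. Let $U$ be uniform in $(\R/\Z)^k$, and let $\mathcal B=-\mathcal B\subset\R/\Z$ have measure $2u3^{-k}$. As $k\to\infty$, uniformly in $\mathcal B$,
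\[
\PP\big(\langle\eta,U\rangle\notin\mathcal B\text{ for all nonzero }\eta\in\{0,\pm1\}^k\big)\to e^{-u}.
\]
\end{lemma}

\begin{proof}
Keep one vector from each of the $(3^k-1)/2$ pairs $\pm\eta$, and let $V$ count those with $\langle\eta,U\rangle\in\mathcal B$. It suffices to show that the $j$-th factorial moment of $V$ tends to $u^j$ for each fixed $j$, since $V$ is then asymptotically Poisson with mean $u$. This moment is a sum over $j$-tuples of distinct vectors. A linearly independent tuple contributes exactly $(2u3^{-k})^j$, and a tuple of rank $s<j$ contributes at most $(2u3^{-k})^s$.

We count the tuples of rank $s<j$. After reordering, $\eta_1,\dots,\eta_s$ are independent and the other vectors are combinations of them. By Cramer's rule there are $O_j(1)$ possibilities for the coefficients. Fix these, and write $\eta_{s+1}=\sum_{i\le s}c_i\eta_i$. Each of the $k$ coordinates of $(\eta_1,\dots,\eta_s)$ is a vector $v\in\{0,\pm1\}^s$ with $\langle c,v\rangle\in\{0,\pm1\}$.

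This condition cannot hold for all $3^s$ vectors $v$. If it did, the unit vectors would give $c_i\in\{0,\pm1\}$, and $v=c$ would show that at most one $c_i$ is nonzero. Then $\eta_{s+1}$ would be $0$ or $\pm\eta_i$, which is excluded. So there are $O_j((3^s-1)^k)$ tuples of rank $s$, and together they contribute $O_{j,u}((1-3^{-s})^k)=o(1)$. The remaining tuples number $(1+o(1))(3^k/2)^j$, and they contribute $u^j+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
By Lemma~\ref{lem:good} it suffices to prove (i) and (ii) conditionally on a good class, uniformly in the class.

(i) Fix $u>0$. Let $\mathcal B$ be the union of the arcs of radius $u/M$ about the $\tau(m^2)$ points $\beta(\xi)$ with $|\xi_p|\le\ord_pm$. This set is symmetric. By (c) and \eqref{eq:sizes} the arcs are disjoint, so it has measure $2u3^{-k}$. Put
\[
g=\min_{(\xi,\eta)\ne0}\|\beta(\xi)+\langle\eta,U\rangle\|.
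\]
The terms with $\eta=0$ exceed $u/M$, so Lemma~\ref{lem:poisson} gives $\PP(Mg>u)\to e^{-u}$. By \eqref{eq:model}, the smallest angle between points of $\vE_\lambda$ is $\frac\pi2g+o(1/M)$. This proves (i).

(ii) Fix $T\ge1$, and call two distinct points of $\vE_\lambda$ \emph{near} if they subtend an angle at most $\frac\pi2T/M$. We claim that with probability $1-o(1)$ no point is near two others.

Suppose that $\mu$ is near $\nu$ and $\nu'$, with differences $(\xi,\eta)$ and $(\xi',\eta')$. The three points are within an angle $\pi T/M$ of each other, so $\eta$, $\eta'$ and $\eta'-\eta$ are all nonzero elements of $\{0,\pm1\}^k$. Hence $\eta'\ne\pm\eta$, and $\eta,\eta'$ are linearly independent. There are at most $7^k$ such pairs $\eta,\eta'$, since in each coordinate the values $(1,-1)$ and $(-1,1)$ are excluded. By \eqref{eq:model} the probability is
\[
\ll\tau(m^2)^2\,7^k\,(T/M)^2=T^2(7/9)^k=o(1),
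\]
as claimed.

Let $r=sM/\sqrt\lambda$. If $\nu\neq\mu$ is not near $\mu$, then $r|\mu-\nu|\ge sT$. The $j$-th point on either side of $\mu$, up to the antipode, is at distance at least $\frac2\pi j\delta_\lambda$ from $\mu$. Since $K(t)\ll t^{-3/2}$, Lemma~\ref{lem:schur} and the claim give, with probability $1-o(1)$,
\[
0\le D^*(\lambda,r)-K(r\delta_\lambda)\ll(sT)^{-1/4}\sum_{j\ge1}(jr\delta_\lambda)^{-5/4}\ll(sT)^{-1/4}(r\delta_\lambda)^{-5/4}.
\]
By (i), $r\delta_\lambda$ converges in distribution to $\frac\pi2s\xi_0$, which is almost surely positive. As $T$ is arbitrary, $D^*(\lambda,r)-K(r\delta_\lambda)\to0$ in probability. Now (ii) follows from the continuity of $K$.

(iii) The variable $K(\frac\pi2s\xi_0)$ is positive for every $s$, and it tends to zero in probability as $s\to\infty$. So (iii) follows from (ii) and the monotonicity of $D^*$ in $r$, as in the proof of Theorem~\ref{thm:main}. Finally, \eqref{eq:clt2} gives $M_\lambda=(\log\lambda)^{\kappa\log3+o(1)}$ for almost all $\lambda$. \qed

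\section{Results for individual eigenspaces}\label{sec:loc}

\subsection{Arithmetic background}
For admissible $\lambda$ it is classical \cite{Gross} that $N_\lambda\asymp\lambda^{d/2-1}$ if $d\ge5$, that $N_\lambda=8\sigma(\lambda)$ if $d=4$, and that $N_\lambda=\lambda^{1/2+o(1)}$ if $d=3$. Let $A_d(h)$ be the number of pairs $\mu,\nu\in\vE_\lambda$ with $|\mu-\nu|^2=2h$. It counts the integer $d\times2$ matrices $X$ with
\[
X^tX=T_h:=\begin{pmatrix}\lambda&\lambda-h\\\lambda-h&\lambda\end{pmatrix},\qquad\det T_h=Q(h):=h(2\lambda-h).
\]

\begin{proposition}\label{prop:ind}
Fix $d\ge3$ and $c>0$, and assume {\rm(Z)} if $d=3$. For large admissible $\lambda$ and $\lambda^c\le H\le\lambda/2$,
\[
\sum_{1\le h\le H}A_d(h)\ll N_\lambda^2\,(H/\lambda)^{\frac{d-1}2}.
\]
\end{proposition}

We shall use the number $R_3(n)$ of representations of $n$ as a sum of three squares, and the character $\chi_n=\leg{-4n}{\cdot}$. By the formulas of Gauss and Dirichlet \cite[Chapter 4]{Gross}, the number of primitive representations is zero if $n\equiv0,4,7\bmod8$ and is $\asymp\sqrt n\,L(1,\chi_n)$ otherwise. If $g^2\mid n$, then $L(1,\chi_{n/g^2})/L(1,\chi_n)$ lies between $\prod_{p\mid g}(1+1/p)^{-1}$ and $\prod_{p\mid g}(1-1/p)^{-1}$. Summing over $g$ gives
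\begin{align}
R_3(n)&\ll\sqrt n\,L(1,\chi_n)\prod_{p\mid n}(1+1/p)&&(n\ge1),\label{eq:R3up}\\
R_3(n)&\gg\sqrt n\,L(1,\chi_n)\prod_{p^2\mid n}(1+1/p)&&(n\not\equiv0,4,7\bmod8).\label{eq:R3low}
\end{align}

\subsection{Proof of Proposition~\ref{prop:ind} for $d\ge5$}
Siegel's theorem \cite{Siegel} expresses a weighted mean, over the genus of the sum of $d$ squares, of the number of representations of $T_h$. It equals a constant times $Q(h)^{(d-3)/2}\prod_p\alpha_p(T_h)$, where
\[
\alpha_p(T)=\lim_{a\to\infty}p^{a(3-2d)}\,\#\{X\bmod p^a:X^tX\equiv T\bmod p^a\}.
\]
The weights are positive and depend only on $d$, so $A_d(h)\ll Q(h)^{(d-3)/2}\prod_p\alpha_p(T_h)$.

Let $\alpha_p^*(T)$ be the same limit restricted to $X$ of rank two modulo $p$, with $\alpha^*_p(T)=0$ for non-integral $T$. Factoring $X=X'G$ with $X'$ of rank two modulo $p$ gives the standard formula \cite[\S5.6]{Kit}
\[
\alpha_p(T)=\sum_{j\ge0}p^{j(3-d)}\sum_G\alpha_p^*\big((G^t)^{-1}TG^{-1}\big).
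\]
Here $G$ runs over the $\sigma(p^j)$ classes modulo $\mathrm{GL}_2(\Z_p)$ of integral matrices with $\ord_p\det G=j$. Only $j=0$ contributes if $p\nmid\det T$.

By Hensel's lemma $\alpha_2^*(T)\ll1$, and for odd $p$ the density $\alpha_p^*(T)$ may be computed modulo $p$. Detect the congruence with additive characters, indexed by symmetric matrices $S$ modulo $p$. Evaluating the Gauss sums gives
\[
\alpha_p^*(T)\le\sum_Sp^{-d\operatorname{rank}(S)/2}\le1+p^{2-d/2}+p^{3-d}\le1+2p^{-1/2}.
\]
If $p\nmid2\det T$, diagonalize $T$ modulo $p$ and choose the columns of $X$ in turn. A nondegenerate form in $n\ge4$ variables takes each nonzero value $p^{n-1}(1+O(p^{-2}))$ times. Taking $n=d$ and $n=d-1$, we get $\alpha_p(T)=1+O(p^{-2})$.

Consequently $\prod_p\alpha_p(T_h)\ll g(h)g(2\lambda-h)\le g(h)^2+g(2\lambda-h)^2$, where $g(n)=\prod_{p\mid n}(1+Cp^{-1/2})$ for a constant $C$. Now $g(n)^2\ll\sum_{q\mid n}q^{-1/3}$. Summed over an interval of length $H$ in $[1,2\lambda]$, the divisors $q\le H$ contribute $O(H)$ and the others $O(H^{2/3}\lambda^\epsilon)$. Hence $\sum_{h\le H}A_d(h)\ll(\lambda H)^{(d-3)/2}H$, as required. \qed

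\subsection{Proof of Proposition~\ref{prop:ind} for $d=4$}
For odd $\lambda$, the formula of Pall and Taussky (\cite{PT}; see \cite[Lemma 5.2]{LR}) gives
\[
A_4(h)\le8\sum_{v\mid\gcd(\lambda,h)}\sigma(v)R_3(Q(h)/v^2).
\]
Put $\mathcal L(n)=R_3(n)/\sqrt n$, which is $O(n^\epsilon)$. Then
\begin{equation}\label{eq:d4}
\sum_{h\le H}A_4(h)\ll\sqrt{\lambda H}\sum_{v\mid\lambda}\frac{\sigma(v)}v\,S_v,\qquad S_v=\sum_{h\le H/v}\mathcal L\big(h(2\lambda/v-h)\big).
\end{equation}
The terms $v>\sqrt H$ contribute $O(H^{1/2}\lambda^\epsilon)$ to the sum over $v$. We claim that $S_v\ll(H/v)\sigma(\lambda)/\lambda$ for $v\le\sqrt H$. Since $\sum_{v\mid\lambda}\sigma(v)/v^2\ll\sigma(\lambda)/\lambda$, this bounds \eqref{eq:d4} by $\lambda^{1/2}H^{3/2}(\sigma(\lambda)/\lambda)^2$, as required.

Write $\lambda'=\lambda/v$, $H'=H/v$ and $n=h(2\lambda'-h)$. By \cite[Proposition 2.2]{GS}, for fixed $A\ge1$ and $y=(\log4\lambda^2)^A$ we have
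\[
L(1,\chi)\asymp\prod_{p\le y}(1-\chi(p)/p)^{-1}
\]
for all but $(4\lambda^2)^{2/A+o(1)}$ primitive characters of conductor at most $4\lambda^2$. Choose $A$ so that there are at most $H^{1/4}$ exceptions. If $-4n=\mathfrak df^2$ with $\mathfrak d$ a fundamental discriminant, then $(2\lambda'-2h)^2+|\mathfrak d|f^2=4\lambda'^2$. Counting elements of this norm in $\mathbb Q(\sqrt{\mathfrak d})$ shows that each $\mathfrak d$ arises from $O(\lambda^\epsilon)$ values of $h$. So the exceptions contribute $O(H^{1/4}\lambda^\epsilon)=O(H')$ to $S_v$.

For the other $h$, note that $\prod_{p\mid n,\,p>y}(1+1/p)\ll1$. Hence \eqref{eq:R3up} gives
\[
\mathcal L(n)\ll\prod_{2<p\le y}(1+g_p(h)),\qquad g_p(h)=\begin{cases}\chi_n(p)/p,&p\nmid n,\\1/p,&p\mid n.\end{cases}
\]
The function $g_p$ has period $p$. Its mean is $1/p$ if $p\mid\lambda'$. It is $1/p^2$ otherwise, because then $\sum_{h\bmod p}\leg{h(h-2\lambda')}p=-1$.

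Sum the positive product over all $h\le H'$ and expand it. The term indexed by a squarefree $q$ has period $q$ and modulus at most $1/q$. So its sum is $H'$ times its mean, with an error $O(\min(q,H')/q)$. The means contribute $\ll H'\prod_{p\mid\lambda}(1+1/p)\le H'\sigma(\lambda)/\lambda$. With $\vartheta=1/\log y$, the errors total
\[
\ll H'^{\,1-\vartheta}\prod_{p\le y}(1+p^{\vartheta-1})\ll H'^{\,1-\vartheta}(\log y)^3\ll H'.
\]
This proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:ind} for $d=3$}
We need a sieve bound of the type due to Wolke \cite{Wolke} and Shiu \cite{Shiu}. We prove it by their method, to make the uniformity clear.

\begin{lemma}\label{lem:shiu}
Fix $A\ge1$. Let $\varrho(q)=\prod_{p\mid q}\varrho(p)$, where $\varrho(p)\in\{0,1,2\}$ and $\varrho(2)=0$. Let $X$ be large, and let $(n_j)$ be a finite sequence of positive integers at most $X^A$ such that, uniformly for $q\ge1$,
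\[
\#\{j:q\mid n_j\}=\varrho(q)\big(X/q+O(1)\big).
\]
Then every multiplicative function $f$ with $0\le f\le\tau$ satisfies
\[
\sum_jf(n_j)\ll X\Pi,\qquad\Pi=\exp\Big(\sum_{p\le X}\frac{\varrho(p)(f(p)-1)}p\Big).
\]
\end{lemma}

\begin{proof}
Put $z=X^{1/4}$, $C=2^{8A}$, $B=2\log(2C)$ and $v_0=e^{4B}$. List the exact prime power factors of $n_j$ in increasing order of the primes. Write $n_j=ab$, where $a$ is the longest initial product not exceeding $z$. Let $v$ be the least prime factor of $b$, with $v=\infty$ if $b=1$.

Suppose first that $v\le\sqrt z$, and that either $a\le\sqrt z$ or $v\le v_0$. Then $n_j$ is divisible by some $p^k>z^{\eta}$ with $k\ge2$ and $p\le\sqrt z$, where $\eta=1/(2v_0)$. The number of such $j$ is
\[
\ll\sum_{p\le\sqrt z}\Big(\frac X{\max(p^2,z^\eta)}+1\Big)\ll Xz^{-\eta/2}.
\]
They are negligible, since $f(n_j)\ll X^\epsilon$ and $\Pi\gg(\log X)^{-2}$.

Give the remaining $j$ type $1$ if $v>\sqrt z$, and type $s\ge2$ if $z^{1/(s+1)}<v\le z^{1/s}$. For type $s$ we have $f(b)\le2^{\Omega(b)}\le C^s$, and $a$ has no prime factor above $z^{1/s}$. By Selberg's upper bound sieve with level $X^{1/2}$, the number of $j$ of type $s$ with a given $a$ is
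\[
\ll X\frac{\varrho(a)}a\prod_{p\le z^{1/(s+1)},\ p\nmid a}\Big(1-\frac{\varrho(p)}p\Big).
\]
Multiplying by $f(a)$ and summing over $a$, we find that type $1$ contributes $O(X\Pi)$.

For type $s\ge2$ we have $a>\sqrt z$, so we may insert the factor $(a/\sqrt z)^\vartheta$ with $\vartheta=Bs/\log z$. Here $\vartheta\le B/\log v_0=\frac14$ if the type occurs, and $\sum_{p\le z^{1/s}}(p^\vartheta-1)/p\ll1$. Bounding the sum over $a$ by an Euler product, we get a contribution
\[
\ll XC^se^{-Bs/2}\exp\Big(\sum_{p\le z^{1/s}}\frac{\varrho(p)(f(p)-1)}p\Big)\ll s^22^{-s}X\Pi .
\]
Summing over $s$ completes the proof.
\end{proof}

Write $\chi=\chi_\lambda$. For odd $p$, let $a\le b$ be the $p$-adic valuations of $h$ and $2\lambda-h$ in increasing order. Pall's exact formula, as recorded in \cite[\S2.2]{BRS}, implies that $A_3(h)\le24\prod_{p>2}\alpha_p(h)$, where now
\[
\alpha_p(h)=\begin{cases}
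\sum_{j=0}^b\chi(p)^j,&p\nmid\lambda,\\
1+\leg{-Q(h)/p^2}p,&p\mid\lambda,\ a=b=1,\\
p+2,&p\mid\lambda,\ a=b=2,\\
(b+1)p^{\lfloor a/2\rfloor},&p\mid\lambda,\text{ in all other cases}.
\end{cases}
\]
If $p\mid\lambda$ and $p\nmid h$, then $a=b=0$ and $\alpha_p(h)=1$.

For odd $p\mid\lambda$, let $\bar\alpha_p$ be the mean of $\alpha_p(h)$ over $h\in\Z_p$. The units contribute $1-1/p$. The case $a=b=1$ contributes $(p-3)/p^2$ if $p^2\nmid\lambda$, and at most $2/p$ if $p^2\mid\lambda$. The case $a=b=2$ requires $p^2\mid\lambda$, and contributes at most $(p+2)/p^2$. Each other pair $(a,b)$ has measure at most $2p^{-b}$, and together these contribute $O(p^{-2})$. Hence
\begin{equation}\label{eq:abar}
\prod_{p\mid\lambda,\ p>2}\bar\alpha_p\ll\prod_{p^2\mid\lambda}(1+1/p)^2 .
\end{equation}

Let $u_1$ and $u_2$ be the parts of $h$ and $2\lambda-h$ composed of odd primes dividing $\lambda$, and let $u=u_1u_2$. There are $O(\lambda^\epsilon)$ possible pairs $u_1,u_2$, since at most $(2\lambda)^\epsilon\prod_{p\mid\lambda}(1-p^{-\epsilon})^{-1}$ integers up to $2\lambda$ are composed of such primes. Each pair confines $h$ to one residue class modulo $u_0=\operatorname{lcm}(u_1,u_2)\ge\sqrt u$. Also $A_3(h)\ll\gcd(u_1,u_2)^{1/2}\lambda^\epsilon$, and $\gcd(u_1,u_2)\le\min(u_0,H)$. So the $h\le H$ with $u>\sqrt H$ contribute
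\[
\ll\lambda^\epsilon\max_{u_0>H^{1/4}}\big(Hu_0^{-1/2}+H^{1/2}\big)\ll H^{7/8}\lambda^\epsilon ,
\]
which is acceptable.

Now fix $u\le\sqrt H$ and a residue class $h_0$ modulo $u$ in which this value of $u$ occurs. For $p\mid u$, both $\ord_pQ(h)$ and $\alpha_p(h)$ are constant on the class. For $h\le H$ in the class, let $n_h$ be the part of $h$ prime to $2u$ times the part of $2\lambda-h$ prime to $2\lambda$. This sequence satisfies the hypothesis of Lemma~\ref{lem:shiu} with $X=H/u$ and $A=4/c$. Here $\varrho(p)=2$ for $p\nmid2\lambda$, $\varrho(p)=0$ for $p\mid2u$, and $\varrho(p)=1$ otherwise.

Take $f(p^k)=\sum_{j\le k}\chi(p)^j$ for $p\nmid2\lambda$, and $f(p^k)=0$ for $p\mid2\lambda$ and $k\geq1$. Then $f(n_h)=\prod_{p\nmid2\lambda}\alpha_p(h)$ if $h$ has the given value of $u$, and $f(n_h)=0$ if not. Since $\log X\asymp\log\lambda$, the contribution of these $h$ is
\[
\ll\frac Hu\prod_{p\mid u}\alpha_p(h_0)\prod_{p\mid\lambda,\ p\nmid2u}\Big(1-\frac1p\Big)\exp\Big(2\sum_{p\le\lambda}\frac{\chi(p)}p\Big).
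\]
Sum over $h_0$ and $u$ using the Chinese remainder theorem, and apply \eqref{eq:abar}. The total is
\[
\ll H\prod_{p^2\mid\lambda}(1+1/p)^2\exp\Big(2\sum_{p\le\lambda}\frac{\chi(p)}p\Big).
\]
By (Z) and \cite[Theorem 11.4]{MV}, $L'(s,\chi)/L(s,\chi)\ll\log\lambda$ for $1\le s\le2$. Therefore
\[
L(1,\chi)\asymp L(1+1/\log\lambda,\chi)\asymp\exp\Big(\sum_{p\le\lambda}\frac{\chi(p)}p\Big).
\]
By \eqref{eq:R3low}, the total is $O(HN_\lambda^2/\lambda)$. \qed

\subsection{Proof of Theorem~\ref{thm:loc}}
Fix $0<u\le1$, and let $Y=u/r_c(\lambda)=\lambda^{\frac1{2(d-1)}+o(1)}$. Proposition~\ref{prop:ind} with $H=Y^2/2$ and $c=1/d$ gives $P(\lambda,Y)\ll u^{d-1}N_\lambda$ for large $\lambda$. By Lemma~\ref{lem:upper}, every ONB of $\vH_\lambda$ satisfies
\[
\frac1{N_\lambda}\sum_n\min\big(1,D(\psi_n,r(\lambda))\big)\ll\frac{r_c(\lambda)}{u\,r(\lambda)}+u^{d-1}.
\]
If (ii) holds, let $\lambda\to\infty$ and then $u\to0$. The left side tends to zero, and Markov's inequality gives (i).

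If (ii) fails, then $r(\lambda)\le sr_c(\lambda)$ along a subsequence, for some fixed $s$. Since $N_\lambda\to\infty$, Lemma~\ref{lem:lower} with a large fixed $A$ provides bases in which at least half of the members have $D(\psi,r(\lambda))\ge\frac12K(sA)>0$. So (i) fails. \qed

\end{document}
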